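\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SW}{\mathcal{SW}}
\newcommand{\spc}{\mathfrak{s}}

\begin{document}

\title[Infinite families with the same Seiberg-Witten invariants]{Infinite families of symplectic $4$-manifolds with the same Seiberg-Witten invariants in finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nontrivial finitely presented group is the fundamental group of infinitely many closed symplectic $4$-manifolds which are homeomorphic, mutually nondiffeomorphic, and have the same Seiberg-Witten invariants. The invariants also agree on all corresponding finite covers which are not simply connected. For an infinite group, this means all finite covers.
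\end{abstract}

\maketitle

\section{Introduction}

A basic question about the Seiberg-Witten invariants is how much of a smooth structure they fail to see. It is most interesting for symplectic $4$-manifolds with $b^+>1$, whose invariants never vanish. Fintushel and Stern~\cite{FS99} found two homeomorphic symplectic $4$-manifolds with fundamental group $\Z_{105}$ which have the same invariants, although their universal covers do not. They concluded that one has to take at least the invariants of finite covers into account. Park and Yun~\cite{PY} obtained $n$ such manifolds for every $n$. Their families are finite, and the fundamental group is cyclic of an odd order which grows with $n$.

More is known if the manifolds need not be symplectic. For instance, Baykur, Stipsicz and Szab\'o~\cite{BSS} use covers to distinguish infinite families with finite cyclic fundamental group and even $b^+$, where the invariants vanish. Levine, Lidman and Piccirillo~\cite{LLP} define Heegaard Floer invariants of closed $4$-manifolds with $b_1>0$ which are distinct from the Seiberg-Witten invariants. In the symplectic case we know of no earlier infinite family, and of no earlier pair which finite covers fail to distinguish.

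We say that an orientation-preserving homeomorphism $f:X'\to X$ \emph{preserves the Seiberg-Witten invariants} if, for suitable homology orientations, $SW_{X'}(f^*\spc)=SW_X(\spc)$ for every spin$^c$ structure $\spc$ on $X$. Our result is the following.

\begin{thm}\label{thm:main}
Let $G$ be any nontrivial finitely presented group. There are infinitely many mutually nondiffeomorphic closed spin symplectic $4$-manifolds with $b^+>1$ and fundamental group $G$, any two of which are related by a homeomorphism $f$ with the following properties.
\begin{itemize}
\item[(a)] $f$ induces the identity on $G$ and preserves the Seiberg-Witten invariants.
\item[(b)] For every subgroup $H\ne1$ of finite index in $G$, the lift of $f$ to the covers with fundamental group $H$ also preserves the Seiberg-Witten invariants.
\end{itemize}
\end{thm}

Thus, for every infinite $G$, the invariants of all finite covers together leave infinitely many diffeomorphism types undetermined. The group $G$ may have no proper subgroups of finite index at all. For finite $G$, our manifolds are distinguished by the universal cover and by no other cover. The one group which the theorem omits is $G=1$. We do not settle the simply connected problem.

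We construct the manifolds by summing $S^1\times M$ with K3 surfaces along tori $S^1\times L_n$, where $L_n$ is a closed braid in a fixed fibered $3$-manifold $M$. This follows Gompf's realization of finitely presented groups~\cite{G95} and the link surgeries of~\cite{FS98,McT}. The dependence of the Seiberg-Witten invariants on $n$ is governed by one determinant. If $G$ is finite, we multiply the term depending on $n$ by a factor which vanishes in every cover but the universal one, and apply the covering method of~\cite{FS99}. If $G$ is infinite, we put this term above the diagonal of a block triangular matrix, where no finite cover detects it. However, a compact part of the universal cover can be closed up with an additional twist, far away, which destroys the triangular form. The adjunction inequality in the resulting closed manifold then bounds the genera of surfaces in the universal cover. The idea of studying an open $4$-manifold through such genus bounds appears in~\cite{G17}.

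\section{Preliminaries}

\subsection{A link surgery $4$-manifold}\label{sec:link}

Let $F$ be a compact connected oriented surface with nonempty boundary, and let $N$ be the mapping torus of an orientation-preserving diffeomorphism $\Phi$ of $F$ which fixes a base point. Capping off the fibers exhibits $N$ as the exterior of a link $L$, transverse to the fibers, in a closed fibered $3$-manifold $M$. Let $\deg:H_1(N)\to\Z$ be induced by the fibration. Choose a longitude $\ell_j$ of positive degree for each component of $L$.

Let $E$ be the exterior of a regular fiber in an elliptic K3 surface. It is simply connected. Define
\[
X(N)=(S^1\times N)\cup\bigcup_j E_j,
\]
where $E_j$ is a copy of $E$, glued so that $S^1\times\ell_j$ is a fiber and the meridian of the $j$-th component is a normal circle. As a symplectic sum of $S^1\times M$ with K3 surfaces, $X(N)$ has a symplectic form $\omega$~\cite{G95}. It has $b^+>1$, and
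\[
\pi_1(X(N))=\pi_1(M)/\langle\!\langle L\rangle\!\rangle .
\]
Its signature is negative, so every diffeomorphism between two such manifolds preserves orientation.

Define $\iota:H_1(N)\to H_2(X(N))$ by $\iota(\gamma)=[S^1\times\gamma]$. We normalize $\omega$ so that $\omega(\iota\gamma)=\deg\gamma$. The map $\iota$ is injective modulo torsion, because every relative $2$-cycle of $(N,\partial N)$ can be capped off in the $E_j$.

We write homology classes multiplicatively in group rings. If the $x_i$ form a free basis of $\pi_1(F)$, then $\pi_1(N)=\langle x_i,t\mid x_i=t\Phi(x_i)t^{-1}\rangle$ with $\deg t=1$. Let $J$ be the Fox Jacobian of $\Phi$, with entries mapped to $\Z[H_1(N)]$. The maximal abelian torsion of $N$ is
\[
\tau(N)=\det(1-tJ)/(1-t).
\]
If $b_1(N)\ge2$, it lies in $\Z[H_1(N)]$ and equals $1$ plus terms of positive degree. For $X=X(N)$, let $\spc_\omega$ be the canonical spin$^c$ structure, and put
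\[
\SW_X=\sum_{e\in H_2(X)}SW_X(\spc_\omega+\mathrm{PD}(e))\,e\ \in\Z[H_2(X)].
\]

\begin{thm}[\cite{MT,Tu,T01}]\label{thm:SW}
If $b_1(N)\ge2$, then for a suitable homology orientation
\[
\SW_{X(N)}=\iota\Big(\tau(N)\prod_j(1-\ell_j)\Big).
\]
\end{thm}

Here the relative invariant of $S^1\times N$ is $\tau(N)$ by Meng and Taubes~\cite{MT}, with Turaev's refinement~\cite{Tu} accounting for torsion in $H_1(N)$. Each $E_j$ contributes $1-\ell_j$, and the factors are multiplied by Taubes' gluing theorem along $3$-tori~\cite{T01}; compare~\cite{FS98,McT}. This gives the formula up to a sign and a monomial. These are fixed by~\cite{T94,T95}, according to which $\pm\SW_X$ is $1$ plus terms $e$ with $\omega(e)>0$.

The \emph{Newton polytope} of an element of such a group ring is the convex hull of its support after torsion has been divided out of the group. If a product is nonzero after this reduction, its Newton polytope is the Minkowski sum of those of the factors. This applies to every factorization of $\SW_X$, since its part of degree zero is $1$.

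Let $S\subset X$ be a smooth closed connected oriented surface of genus $g(S)\ge1$ with $S\cdot S\ge0$. The adjunction inequality~\cite{KM} gives $|\langle c_1(\spc),S\rangle|\le2g(S)-2$ whenever $SW_X(\spc)\ne0$. Hence
\begin{equation}\label{eq:adj}
|k\cdot S|\le 2g(S)-2
\end{equation}
if $k$ is the difference of two points in the Newton polytope of $\SW_X$.

\subsection{Topological $4$-manifolds with boundary}

\begin{thm}[{\cite[(0.7) and (0.8)]{B}}]\label{thm:boyer}
Let $U'$ and $U$ be compact simply connected oriented topological $4$-manifolds with the same connected boundary and the same Kirby-Siebenmann invariant. Suppose that they have spin structures which agree on the boundary. Let $\Lambda$ denote isomorphisms $H_2(U')\to H_2(U)$ and $H_2(U',\partial U')\to H_2(U,\partial U)$ which preserve intersection numbers. Suppose that $\Lambda$ and the identity of the boundary commute with the exact sequences of the pairs. Then $\Lambda$ is induced by a homeomorphism $U'\to U$ which is the identity on the boundary.
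\end{thm}

\begin{lem}\label{lem:discs}
Any finite collection of normal circles of the fiber in $\partial E$ bounds disjoint topological discs in $E$ with product neighborhoods.
\end{lem}

\begin{proof}
The complement of the nucleus in a K3 surface is simply connected, has a homology sphere as boundary, and has an even intersection form with a hyperbolic summand~\cite{G91}. By~\cite{F,B}, it has $S^2\times S^2$ as a topological connected summand. Tube the section, of square $-2$, to the diagonal of this summand, of square $2$. We get a sphere with trivial normal bundle which meets the fiber once. Its parallel copies give the discs, and an isotopy of the fiber moves their boundaries to the prescribed circles.
\end{proof}

\section{Main Construction}

\subsection{Diffeomorphisms of a marked surface}

Choose nontrivial generators $g_1,\dots,g_r$ of $G$ which form a set closed under inversion. If $G$ is finite, take all of its nontrivial elements. Let $\Sigma$ be a closed surface of genus $r$ with standard generators $a_i,b_i$. Map $\pi_1(\Sigma)$ onto $G$ by $a_i\mapsto g_i$ and $b_i\mapsto1$. The kernel is normally generated by finitely many loops $r_k$.

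Fix discs $D'\subset\operatorname{int}D\subset\Sigma$. Mark points
\[
o,\ v,\ w,\ z_1,z_1',\dots,z_r,z_r'\in\operatorname{int}D\setminus D',
\]
and one point $p_k\in\Sigma\setminus D$ for each $r_k$. Let $\bar F$ be $\Sigma$ with a small hole cut out at each marked point. We use the same letter for a marked point, its hole, and its meridian. Fix an arc $\xi\subset D\setminus D'$ from the hole $v$ to the hole $o$. Take a base point next to $o$, outside the supports of all diffeomorphisms below.

Let $\beta$ be a braid, supported away from $D'$, $o$, $v$, $w$ and $\xi$, which does two things. It pushes each $p_k$ around $r_k$. It also exchanges each $z_i$ with $z_i'$ by a half twist along an arc which represents $a_i$ when closed up in $D$. The mapping torus $\bar N$ of $\beta:\bar F\to\bar F$ is the exterior of a closed braid in $\Sigma\times S^1$. Its components represent $t$, $t^2$ and $tr_k^{\pm1}$, so killing them in $\pi_1(\Sigma\times S^1)$ gives $G$.

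Let $K$ be the connected sum of the figure-eight knot and its reversed mirror image. Let $\Sigma_K$ be its fiber, of genus $2$, and $\varphi$ its monodromy. The diagonal in $H_1(\Sigma_K)=\Z^2\oplus\Z^2$ is an invariant Lagrangian summand. So there is a symplectic basis $c_1,c_2,d_1,d_2$ in which
\[
\varphi=\begin{pmatrix}P_0&*\\0&P_0^{-T}\end{pmatrix},\qquad
P_0=\begin{pmatrix}2&1\\1&1\end{pmatrix}.
\]
Represent $c_j,d_j$ by curves on disjoint one-holed tori $T_j\subset\Sigma_K$, for $j=1,2$. Choose diffeomorphisms of $\Sigma_K$, equal to the identity near the boundary, with matrices
\[
\sigma=\begin{pmatrix}1&C_0\\0&1\end{pmatrix},\quad
\eta=\begin{pmatrix}C_1&0\\0&C_1^{-T}\end{pmatrix},\quad
\kappa=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
where $C_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $C_1=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.

Let $F$ be $\bar F$ with $D'$ replaced by $\Sigma_K$, and let $Q\subset F$ be the part corresponding to $D$. We push the handle $T_2$ around $F$ in two ways.

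\begin{itemize}
\item For $x\in\{v,w,z_i,z_i'\}$, choose a pair of pants in $Q\setminus(T_1\cup\operatorname{int}T_2)$ bounded by $\partial T_2$, the hole $x$, and a third curve $\gamma$. In terms of Dehn twists, put $\rho_x=(\mathrm{tw}_\gamma\,\mathrm{tw}_{\partial T_2}^{-1}\,\mathrm{tw}_x^{-1})^{\pm1}$. This pushes $T_2$ once around $x$. We choose the sign so that it conjugates $\pi_1(T_2)$ by a loop homologous to $x$.
\item Let $\lambda_i$ push $T_2$ around a simple loop which represents $a_i$ and misses $T_1$.
\end{itemize}
We choose $\rho_w$ and the $\lambda_i$ to be supported away from $\xi$. For a monomial $m=\prod x^{k_x}$, let $\rho_m=\prod\rho_x^{k_x}$, in a fixed order. With $[a,b]=aba^{-1}b^{-1}$, define
\[
\alpha(m)=[\eta,[\rho_m,\sigma]],\qquad
\delta=\kappa\,\alpha(w)\,\kappa^{-1},\qquad
\psi_i=\lambda_i[\rho_w,\eta]\lambda_i^{-1}.
\]

\subsection{Fibered links: Constructions 1 and 2}

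\begin{defn}
For $n\ge0$, define a diffeomorphism $\Phi_n$ of $F$ as follows.
\begin{itemize}
\item[(1)] If $G$ is finite, put $y_i=z_i(z_i')^{-1}$ and $y_I=\prod_{i\in I}y_i$, and set
\[
\alpha_n=\prod_{I\subset\{1,\dots,r\}}\alpha(y_I^n)^{(-1)^{|I|}},\qquad
\Phi_n=\delta\,\varphi\,\beta\,\alpha_n .
\]
\item[(2)] If $G$ is infinite, set
\[
\alpha_n=\alpha(v^n),\qquad \Phi_n=\varphi\,\beta\,\psi_1\cdots\psi_r\,\alpha_n .
\]
\end{itemize}
Let $N_n$ be the mapping torus of $\Phi_n$, and let $X_n=X(N_n)$.
\end{defn}

Note that $\alpha_0$ is the identity and that $\alpha_n$ is supported in the interior of $Q$. So $N_n$ is obtained from $N_0$ by cutting along $Q$ and regluing, and we use the same longitudes for all $n$. We choose them so that $X_0$ is spin. To do so, fix a spin structure on the filled $3$-manifold, give $S^1$ the nonbounding one, and take each $\ell_j$ to be nonbounding. The spin structures then match those of the $E_j$. We take all diffeomorphisms to preserve area, so that the regluing is symplectic.

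Once the hole $x$ is filled, $\rho_x$ is isotopic to the identity by an isotopy which fixes the other holes. Therefore $\alpha_n$, $\delta$ and $\psi_i$ are braids which move only points among $v,w,z_i,z_i'$. It follows that $N_n$ is the exterior of a link $L_n$ in the fixed manifold
\[
M=\big((\Sigma\setminus \operatorname{int}D')\times S^1\big)\cup(S^3\setminus\nu K),
\]
and that the components through $o$ and the $p_k$ are those of $\beta$.

Collapsing $T_1$ and $T_2$ to points gives a map $F\to\bar F$. Up to homotopy relative to the boundary, every diffeomorphism above other than $\beta$ covers the identity of $\bar F$. So we get a map $N_n\to\bar N$ which is a homeomorphism on the boundary, and hence a surjection $\pi_1(X_n)\to G$. The component through $o$ is a meridian of $K$, so it kills the knot group, and the components through the $p_k$ then kill the $r_k$. Thus
\[
\pi_1(X_n)=G.
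\]

\subsection{A torsion computation}

Let $H\subset G$ have finite index. We denote the associated covers by a superscript $H$. Then $X_n^H=X(N_n^H)$, and $N_n^H$ is the mapping torus of the lift of $\Phi_n$ to $F^H$ which fixes the preimages of the base point.

We call the components of the preimage of $Q$ \emph{sites}. They are indexed by the cosets $s=Hg$, and a subscript $s$ indicates the copy of an object at the site $s$. Put $R=\Z[H_1(\bar N^H)]$. Let $\mathcal N$ be the kernel of $\pi_1(F^H)\to\pi_1(\bar F^H)$, and let
\[
V=\mathcal N^{\mathrm{ab}}\otimes_{\Z[\pi_1(\bar F^H)]}R .
\]
After we choose a path from the base point to each copy of $\Sigma_K$, this is the free $R$-module with basis $c_{j,s},d_{j,s}$. The lifts of our diffeomorphisms act on $V$ linearly.

\begin{lem}\label{lem:action}
The actions on $V$ are as follows. Basis vectors which are not mentioned are fixed.
\begin{itemize}
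\item[(a)] $\varphi$ acts by its integer matrix at each site. The operator $t\beta$ multiplies the vectors at $s$ by the class $u_s$ of a vertical circle through $D_s'$.
\item[(b)] $\alpha(m)$ sends $d_{1,s}$ to $d_{1,s}+(m_s+m_s^{-1}-2)c_{1,s}$.
\item[(c)] $\delta$ sends $c_{1,s}$ to $c_{1,s}-(w_s+w_s^{-1}-2)d_{1,s}$.
\item[(d)] The lift of $\psi_i$ is a product of disjointly supported diffeomorphisms $\psi_{i,s}$, one for each site. With $s'=sg_i$, the map $\psi_{i,s}$ acts by
\[
c_{2,s'}\mapsto c_{2,s'}+\mu(w_s^{-1}-1)c_{1,s},\qquad
d_{1,s}\mapsto d_{1,s}+\mu^{-1}(1-w_s)d_{2,s'}.
\]
Here $\mu$ is the class of a loop in the fiber formed by two base paths and a path which misses all lifts of $\xi$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\pi_1(\Sigma_K)\subset\mathcal N$, a diffeomorphism of $\Sigma_K$ acts by its integer matrix. The braid $\beta$ changes only the base paths. If $p$ is the base path to $s$, then $t\,\beta(p)p^{-1}$ is homologous to the vertical circle there. This proves (a).

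Similarly, $\rho_m$ acts at $s$ by $\operatorname{diag}(1,m_s,1,m_s)$. Hence $[\rho_m,\sigma]$ is block unipotent with upper right block
\[
C=\begin{pmatrix}0&m_s^{-1}-1\\ m_s-1&0\end{pmatrix}.
\]
The upper right block of $\alpha(m)$ is therefore $C_1CC_1^T-C=\operatorname{diag}(m_s+m_s^{-1}-2,0)$. This proves (b), and conjugation by $\kappa$ gives (c).

The map $[\rho_w,\eta]$ is supported in the union $Q_w$ of $\Sigma_K$ and the pair of pants defining $\rho_w$. At $s$ it is block diagonal, with blocks
\[
\begin{pmatrix}1&w_s^{-1}-1\\0&1\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}1&0\\1-w_s&1\end{pmatrix}.
\]
The lift of $\lambda_i$ fixes $T_{1,s}$ and the hole $w_s$, and carries $T_{2,s}$ to $T_{2,s'}$. The image of $Q_{w,s}$ misses the other handles and all lifts of $\xi$. Changing from base paths through this image to the chosen ones introduces the factor $\mu$. This proves (d).
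\end{proof}

\begin{lem}\label{lem:torsion}
The collapse induces an isomorphism $H_1(N_n^H)\cong H_1(\bar N^H)$, under which
\[
\tau(N_n^H)=\tau(\bar N^H)\,\det(1-t\Phi_n\mid V).
\]
\end{lem}

\begin{proof}
The kernel of $H_1(F^H)\to H_1(\bar F^H)$ is obtained from $V$ by setting all monomials equal to $1$. By Lemma~\ref{lem:action}, $\Phi_n$ acts on this kernel as $\varphi$ does. Since $1-\varphi$ is invertible over $\Z$, the first claim follows.

Take a free basis of $\pi_1(F^H)$ consisting of the $c_{j,s},d_{j,s}$ and a lift of a basis of $\pi_1(\bar F^H)$. The map $\Phi_n$ preserves $\mathcal N$, and $\mathcal N$ maps trivially to $H_1(N_n^H)$. So the Fox Jacobian is block triangular. Its diagonal blocks are the Jacobian of $\beta$ and, up to transposition, the matrix of $\Phi_n$ on $V$.
\end{proof}

By Lemma~\ref{lem:action}(b), $\alpha_n$ acts by $d_{1,s}\mapsto d_{1,s}+A_sc_{1,s}$, where
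\begin{equation}\label{eq:A}
A_s=\begin{cases}
\prod_{i}(1-y_{i,s}^n)+\prod_i(1-y_{i,s}^{-n}) & \text{if $G$ is finite},\\[2pt]
v_s^n+v_s^{-n}-2 & \text{if $G$ is infinite}.
\end{cases}
\end{equation}

\begin{cor}\label{cor:same}
If $H\ne1$, then $\tau(N_n^H)\in R$ does not depend on $n$.
\end{cor}

\begin{proof}
Suppose that $G$ is finite, and let $s=Hg$. There is an $i$ with $g_i\in g^{-1}Hg$, so that $sg_i=s$. The lift of $\beta$ then exchanges the holes $z_{i,s}$ and $z_{i,s}'$, so their meridians are homologous. Thus $y_{i,s}=1$ and $A_s=0$.

Suppose that $G$ is infinite. Every factor of $\Phi_n$ preserves the submodule $V_c$ spanned by the $c_{j,s}$. The factor $\alpha_n$ acts as the identity on both $V_c$ and $V/V_c$, so it does not affect the determinant.
\end{proof}

The next lemma describes what happens when the triangular form is broken. We work in the group ring modulo torsion, graded by $\deg$. Let $e_s$ be the coordinate vector with index $(1,s)$, and let $e$ be one of these vectors.

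\begin{lem}\label{lem:det}
Let
\[
\mathsf D=\begin{pmatrix}1&0\\ \varepsilon ee^T&1\end{pmatrix},\quad
\mathsf T=\begin{pmatrix}P&P''\\0&P'\end{pmatrix},\quad
\mathsf A=\begin{pmatrix}1&A\\0&1\end{pmatrix},\quad A=\sum_sA_se_se_s^T,
\]
where the entries of $\mathsf T$ are homogeneous of degree one. Then
\[
\det(1-\mathsf{DTA})=\Delta+\sum_s\Delta_sA_s,
\]
where $\Delta$ and the $\Delta_s$ are integer polynomials in $\varepsilon$ and the entries of $\mathsf T$. Moreover, $\Delta_s\ne0$ if $\varepsilon\ne0$, $e^TP^ke_s\ne0$ for some $k\ge1$, and $e_s^T(P')^le\ne0$ for some $l\ge0$.
\end{lem}

\begin{proof}
Regard the $A_s$ as indeterminates. The determinant equals $\det(\mathsf D^{-1}-\mathsf{TA})$. By the Schur complement formula and the formula for a rank one perturbation, this is
\[
\det(1-P)\det(1-P')\Big(1-\varepsilon\,e^T(1-P)^{-1}(PA+P'')(1-P')^{-1}e\Big).
\]
This is affine in the $A_s$, and
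\[
\Delta_s=-\varepsilon\det(1-P)\det(1-P')\Big(\sum_{k\ge1}e^TP^ke_s\Big)\Big(\sum_{l\ge0}e_s^T(P')^le\Big).
\]
The terms of each series have distinct degrees, so they cannot cancel.
\end{proof}

\subsection{The homeomorphisms}

We construct the homeomorphisms inside a simply connected region, so that no hypothesis on $G$ is needed.

\begin{lem}\label{lem:torelli}
The map $\alpha_n$ acts trivially on the first homology of any surface containing $Q$. It also preserves every trivialization of $TQ$ up to homotopy relative to $\partial Q$.
\end{lem}

\begin{proof}
In the definition of $\rho_x$, the curve $\partial T_2$ is null-homologous and $\gamma$ is homologous to $x$. So $\rho_m$ acts trivially on homology, and hence so does $\alpha(m)$.

The homotopy classes of trivializations with given boundary values form an affine space over $H^1(Q,\partial Q)\cong H_1(Q)$. The map $\rho_m$ acts on it as translation by some class $k$. Since $\rho_m$ is the identity on $T_1\cup T_2$, we have $k\cdot c_j=k\cdot d_j=0$. So $k$ is a combination of boundary curves and is fixed by $\sigma$. Therefore $[\rho_m,\sigma]$ acts trivially on the affine space, and so does $\alpha(m)$.
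\end{proof}

\begin{thm}\label{thm:homeo}
Each $X_n$ is spin, and there is an orientation-preserving homeomorphism $f_n:X_n\to X_0$ which induces the identity on $G$ and satisfies $f_n^*\spc_\omega=\spc_\omega$. For every $H$ of finite index, its lift satisfies $(f_n^H)_*\iota=\iota$ under the identifications of Lemma~\ref{lem:torsion}.
\end{thm}

\begin{proof}
\emph{Step 1: a simply connected region.}
Let $B\subset M$ be the part lying over $D$. It is a copy of the exterior of $K$. Make $L_0$ transverse to $\partial B$, so that $L_0\cap B$ consists of arcs and circles. One of the circles is the component through $o$.

Let $U_0\subset X_0$ be the union of $S^1\times(B\cap N_0)$, the copies of $E$ attached along the circles, and one $2$-handle for each arc. This handle is attached along a meridian of the arc and lies in the adjacent copy of $E$. By Lemma~\ref{lem:discs}, the handles can be chosen disjoint. Then $U_0$ is a compact topological submanifold with connected boundary. In $\pi_1(U_0)$ the $S^1$ factor, all meridians of $L_0\cap B$, and the component through $o$ are trivial. That component normally generates $\pi_1(B)$, so $U_0$ is simply connected.

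Shrink $Q$ slightly and thicken it to a handlebody $Y=Q\times[0,1]$ in the interior of $B\cap N_0$. Then $X_n$ is obtained from $X_0$ by removing $W=S^1\times Y$ and regluing it by $\mathrm{id}\times\alpha_n$ on the top face. This turns $U_0$ into a manifold $U_n$ with the same boundary. The regluing only changes the tangle in $B$ and keeps the component through $o$. So $U_n$ is also simply connected.

By Lemma~\ref{lem:torelli}, a spin structure on $X_0$ restricts to one on $X_0\setminus W$ which extends over the reglued $W$. We fix these spin structures. The Kirby-Siebenmann invariants of $U_n$ and $U_0$ agree by additivity, since the two have the same complement in smooth manifolds.

\smallskip
\emph{Step 2: the homeomorphism.}
By Lemma~\ref{lem:torelli}, the old and new inclusions $\partial Y\to Y$ agree on homology. All the homology groups are free, so these inclusions are chain homotopic. Hence the identity of $\partial Y$ extends to a chain homotopy equivalence from the new copy of $Y$ to the old one. Take its product with $S^1$ and extend by the identity. We obtain isomorphisms $\Lambda$ from the homology of $U_n$ and $(U_n,\partial U_n)$ to that of $U_0$ and $(U_0,\partial U_0)$, which commute with the exact sequences.

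We have $H_2(W,\partial W)=H_2(Y,\partial Y)$. So every absolute or relative $2$-dimensional class is represented by a cycle $C+\{\zeta\}\times C'$, where $C$ lies outside $\operatorname{int}W$, $C'$ lies in $Y$, and $\zeta\in S^1$ is arbitrary. The map $\Lambda$ replaces $C'$ by a chain $C''$ with the same boundary. Two such cycles with different values of $\zeta$ meet only outside $W$, so $\Lambda$ preserves intersection numbers.

Theorem~\ref{thm:boyer} now gives a homeomorphism $U_n\to U_0$ inducing $\Lambda$. Extend it by the identity to define $f_n$. Since $U_n$ is simply connected with connected boundary, $f_n$ induces the identity on $G$ and preserves the spin structures.

\smallskip
\emph{Step 3: the map $\iota$.}
Each lift of $B\cap N_n$ is attached to the rest of $N_n^H$ along a connected surface. So $H_1(N_n^H)$ is generated by loops $\gamma$ which either miss all of these lifts or lie inside one of them. In the second case we can push $\gamma$ off the lift of $Y$. The collapses to $\bar N^H$ can be chosen to agree outside the lifts of $Y$, so in both cases Lemma~\ref{lem:torsion} identifies $\gamma$ with the same loop in $N_0^H$. In the first case $f_n^H$ fixes $S^1\times\gamma$, and in the second case $\Lambda$ fixes its class. Hence $(f_n^H)_*\iota=\iota$.

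\smallskip
\emph{Step 4: the canonical spin$^c$ structure.}
On $X_n$, write $\spc_\omega$ as the spin structure twisted by a line bundle $\mathcal L_n$. Then $\mathcal L_n^{2}$ is the anticanonical bundle. The bundles $\mathcal L_n$ and $f_n^*\mathcal L_0$ are identified outside $U_n$, so they differ by a class
\[
a\in H^2(U_n,\partial U_n)=\operatorname{Hom}(H_2(U_n,\partial U_n),\Z).
\]
This group is torsion-free, so it suffices to show that $2a=0$.

Over $W$, the tangent bundle is the sum of $TQ$ and a trivial complex line bundle. By Lemma~\ref{lem:torelli}, the two canonical bundles have trivializations over $W$ which agree on $\partial W$. Hence, relative to a common trivialization over the boundary of the cycle, they have equal degrees on $C+\{\zeta\}\times C'$ and $C+\{\zeta\}\times C''$. The latter differs from the image of the former under $f_n$ by a class coming from $H_2(\partial U_0)$.

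It remains to see that the canonical class of $X_0$ vanishes on $H_2(\partial U_0)$. The conjugate of $\spc_\omega$ has nonzero invariant, so by Theorem~\ref{thm:SW} the canonical class is dual to an element of $\iota(H_1(N_0))$. By Step 3, such an element is represented by tori disjoint from $\partial U_0$. Thus $2a=0$.
\end{proof}

Theorem~\ref{thm:SW}, Corollary~\ref{cor:same} and Theorem~\ref{thm:homeo} together give the following.

\begin{cor}\label{cor:SW}
For every subgroup $H\ne1$ of finite index in $G$, including $H=G$, the homeomorphism $f_n^H:X_n^H\to X_0^H$ preserves the Seiberg-Witten invariants.
\end{cor}

\subsection{Finite groups: the covering method}

\begin{thm}\label{thm:finite}
If $G$ is finite, then the $X_n$ represent infinitely many diffeomorphism types.
\end{thm}

\begin{proof}
Take $H=1$ and fix a site $s$. The determinant in Lemma~\ref{lem:torsion} is a product over the sites. Apply Lemma~\ref{lem:det} to the factor at $s$, with
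\[
P=u_sP_0,\qquad P'=u_sP_0^{-T},\qquad e=e_s,\qquad \varepsilon=2-w_s-w_s^{-1}.
\]
The class $w_s$ has infinite order, because it meets a vertical annulus between the components through $w_s$ and $o_s$ once. So $\varepsilon\ne0$, and we may take $k=1$ and $l=0$. The factor is therefore $\Delta+\Delta_sA_s$, where $\Delta$ and $\Delta_s\ne0$ do not depend on $n$.

We claim that $y_{1,s},\dots,y_{r,s}$ are linearly independent in $H_1(\bar N^H)$. In $\Sigma^H\times S^1$, the component through $z_{i,s}$ is homologous to twice the component through $o_s$. Intersection with a $2$-chain bounded by their difference defines a homomorphism $H_1(\bar N^H)\to\Z$. The only other hole on the first component is $z'_{i,sg_i}$, and $sg_i\ne s$. So this homomorphism takes $y_{i,s}$ to $\pm1$ and the other $y_{j,s}$ to $0$, which proves the claim.

Expand $\Delta+\Delta_sA_s$ using \eqref{eq:A}. For large $n$, the supports of the terms $\Delta_sy_{I,s}^{\pm n}$ with $I\ne\emptyset$ are disjoint from each other and from those of $\Delta$ and $\Delta_s$. So the support of the factor contains $\nu y_{1,s}^n$ and $\nu y_{1,s}^{-n}$ for some monomial $\nu$. By Theorem~\ref{thm:SW}, the Newton polytope of $\SW_{X_n^H}$ contains at least $2n+1$ lattice points. The number of its lattice points is finite and is a diffeomorphism invariant of $X_n$.
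\end{proof}

\subsection{Infinite groups: surfaces in the universal cover}

Assume now that $G$ is infinite. We denote the covers with deck group $G$ by a tilde. Their sites are indexed by $G$.

\begin{lem}\label{lem:genus}
Let $n\ge1$, and let $S\subset\widetilde X_n$ be a smooth closed connected oriented surface with $g(S)\ge1$ and $S\cdot S\ge0$. If $S\cdot[S^1\times v_{s_0}]\ne0$ for some site $s_0$, then $g(S)>n$.
\end{lem}

\begin{proof}
\emph{Step 1: closing up.}
The manifold $\widetilde X_n$ is the sum of $S^1\times\widetilde M$ with one K3 surface for each component of $\widetilde L_n$, and these components are circles. Choose a compact subsurface $\Sigma_0\subset\widetilde\Sigma$, containing the site $s_0$, such that $S\cap(S^1\times\widetilde N_n)$ lies over $\Sigma_0$. We also require every link component whose copy of $E$ meets $S$ to lie over $\Sigma_0$. Since $G$ is infinite, there is a site $s_\infty$ disjoint from $\Sigma_0$. Join $s_0$ to $s_\infty$ by a path in the Cayley graph.

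Choose a finite sublink $L'\subset\widetilde L_n$ which contains every component meeting the part of $\widetilde M$ over $\Sigma_0$. After enlarging it, we may assume that its components of types $o,v,w$ are exactly those through $o_s,v_s,w_s$ for $s$ in a finite set $\mathcal S$ containing the path. Next choose a compact connected subsurface $\Sigma_1\supset\Sigma_0$ over which lie $L'$, the sites in $\mathcal S$, and the supports of the $\psi_{i,s}$ with $s\in\mathcal S$. We arrange that each site lies either inside or outside $\Sigma_1$. Cap off $\Sigma_1$ to a closed surface, and accordingly cap off the part of $\widetilde M$ over it by a product. Then $L'$ is a closed braid in a closed fibered $3$-manifold.

Erasing the strand through $w_s$ makes each $\psi_{i,s}$ trivial. Erasing the strand through $v_s$ makes the copy $\alpha_{n,s}$ of $\alpha_n$ at $s$ trivial. So the exterior of $L'$ has monodromy
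\[
\Phi'=\varphi\,\beta'\prod_{i=1}^r\Big(\prod_{s\in\mathcal S}\psi_{i,s}\Big)\prod_{s\in\mathcal S}\alpha_{n,s},
\]
where $\varphi$ acts at every site in $\Sigma_1$, and $\beta'$ is what remains of the lift of $\beta$.

Let $N'$ be the mapping torus of $\delta_{s_\infty}\Phi'$, where $\delta_{s_\infty}$ is a single copy of $\delta$ at $s_\infty$. Let $Z=X(N')$, formed with the inherited longitudes. Nothing has changed over $\Sigma_0$. So the closed symplectic manifold $Z$ contains a neighborhood of $S\cup(S^1\times v_{s_0})$.

\smallskip
\emph{Step 2: the determinant.}
The proofs of Lemmas~\ref{lem:action} and~\ref{lem:torsion} apply unchanged to $N'$, with $\bar N^H$ replaced by the mapping torus $\bar N'$ of $\beta'$. Thus, modulo torsion, $\tau(N')$ has a factor
\[
\Theta=\det(1-\mathsf{DTA})=\Delta+\sum_{s\in\mathcal S}\Delta_s\,(v_s^n+v_s^{-n}-2)
\]
as in Lemma~\ref{lem:det}. Here $e=e_{s_\infty}$, $\varepsilon=2-w_{s_\infty}-w_{s_\infty}^{-1}$, and $\mathsf T$ is the matrix of $t\varphi\beta'\prod\psi_{i,s}$.

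We claim that $\Delta_{s_0}\ne0$. Intersection with vertical annuli joining the components through $w_s$ and $o_s$, for $s\in\mathcal S$, gives a homomorphism $H_1(\bar N')\to\Z$ which takes every $w_s$ to $1$. In particular, $\varepsilon\ne0$. It also follows that we can specialize all monomials to positive real numbers so that every $w_s$ becomes $1/2$.

By Lemma~\ref{lem:action}, this makes $P$ a product of nonnegative matrices with positive diagonals. So $P$ has a positive entry wherever one of its factors does. The matrix $P_0$ connects $c_{1,s}$ and $c_{2,s}$ in both directions, and $\psi_{i,s}$ connects $c_{2,sg_i}$ to $c_{1,s}$. The generating set is closed under inversion, and $\mathcal S$ contains a path from $s_0$ to $s_\infty$. Hence $e^TP^ke_{s_0}>0$ for some $k\ge1$.

For $P'$, specialize every $w_s$ to $2$ instead, and use the basis $d_{1,s},-d_{2,s}$. The factor $P_0^{-T}$ becomes $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$, and the off-diagonal entry of $\psi_{i,s}$ becomes $\mu^{-1}(w_s-1)>0$. The same argument gives $e_{s_0}^T(P')^le>0$ for some $l$. The claim now follows from Lemma~\ref{lem:det}.

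\smallskip
\emph{Step 3: the genus bound.}
Let $\chi:H_1(\bar N')\to\Z$ be intersection with the annulus $\xi_{s_0}\times S^1$, oriented so that $\chi(v_{s_0})=1$. Choose the base paths to miss the nonseparating arc $\xi_{s_0}$. Then $\chi$ vanishes on all the classes $u_s$, $w_s$ and $\mu$ of Lemma~\ref{lem:action}, and on $v_s$ for $s\ne s_0$. Hence the parts of $\Theta$ of $\chi$-degree $n$ and $-n$ are exactly $\Delta_{s_0}v_{s_0}^n$ and $\Delta_{s_0}v_{s_0}^{-n}$.

Since $\Delta_{s_0}\ne0$, the Newton polytope of $\Theta$ contains two points which differ by $2n$ times $v_{s_0}$. By Theorem~\ref{thm:SW}, that of $\SW_Z$ contains two points which differ by $2n[S^1\times v_{s_0}]$. Applying \eqref{eq:adj} to $S\subset Z$ gives $2n\le2g(S)-2$.
\end{proof}

\begin{thm}\label{thm:infinite}
If $G$ is infinite, then the $X_n$ represent infinitely many diffeomorphism types.
\end{thm}

\begin{proof}
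Let $\Pi_n$ be the image of $H_2(\widetilde X_n)\to H_2(X_n)$. Let $c(X_n)$ be the least integer $c$ such that $\Pi_n$ is generated by the projections of smooth closed connected oriented surfaces $S\subset\widetilde X_n$ with $S\cdot S\ge0$ and $1\le g(S)\le c$. This is an invariant of the oriented diffeomorphism type.

It is also finite. Indeed, $E$ contains a class of positive square, so every class in $H_2(\widetilde X_n)$ is a difference of two classes of positive square. Each of these is represented by such a surface, and $\Pi_n$ is finitely generated.

The components of $\widetilde L_n$ through $v_s$ and $o_s$ are homologous in the copy of $B$ at $s$. Take a $2$-chain bounded by their difference, restrict it to $\widetilde N_n$, and cap it off in the copies of $E$. Its projection is an element of $\Pi_n$ which has intersection number $\pm1$ with $S^1\times v$. So in any generating collection as above, some surface $S$ has a projection with nonzero intersection number with $S^1\times v$. This number is $\sum_sS\cdot[S^1\times v_s]$, so Lemma~\ref{lem:genus} applies to $S$. Hence $c(X_n)>n$ for all $n\ge1$.
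\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $X_n$ are closed spin symplectic $4$-manifolds with $b^+>1$ and fundamental group $G$. By Theorem~\ref{thm:finite} or Theorem~\ref{thm:infinite}, infinitely many of them are mutually nondiffeomorphic. By Theorem~\ref{thm:homeo} and Corollary~\ref{cor:SW}, the homeomorphisms $f_m^{-1}f_n:X_n\to X_m$ satisfy (a) and (b).
\end{proof}

\end{document}
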